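\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\GT{\mathbb S}
\newcommand\W{\mathbb W}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\ka{\varkappa}
\newcommand\si{\sigma}
\newcommand\epsi{\varepsilon}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\wh{\widehat}
\newcommand\pd{\partial}
\newcommand\ii{\mathrm i}
\newcommand\F{\mathscr F}
\newcommand\LL{\mathscr L}
\newcommand\QQ{\mathscr Q}
\newcommand\DD{\mathscr D}
\newcommand\PP{\mathscr P}
\newcommand\hh{\mathfrak h}
\newcommand\pp{\mathfrak p}
\newcommand\const{\operatorname{const}}
\newcommand\Dim{\operatorname{Dim}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
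\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Fourier transform on $U(\infty)$ and Markov processes]
{The Fourier transform on $U(\infty)$ and the spectrum of the Markov
processes on its dual object}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two families of infinite-dimensional Markov processes are attached to the
group $U(\infty)$. The processes of Borodin and Olshanski live on its dual
object and are built from jump processes on signatures. The Hua--Pickrell
processes of Assiotis are built from diffusions of eigenvalues and are
related to the sine process. We prove that, for parameters in the principal
series, the first family is the Fourier transform of the second: an explicit
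unitary operator between the two $L^2$ spaces carries one semigroup to the
other. The theorem holds for every value of the Jack parameter. It rests on
the fact that the Jack branching rule is the Fourier transform of the
Dixon--Anderson kernel.

For the group $U(\infty)$ itself we then obtain the complete spectral
decomposition of both generators. They are second quantized operators in a
Fock space of particles and holes, with explicit eigenvalues and an absolutely
continuous component.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preliminaries: two spaces and two processes}

Harmonic analysis on the infinite symmetric group \cite{KOV} involves two
probability spaces. The Kingman simplex with a Poisson--Dirichlet measure
stands for the set of conjugacy classes. The Thoma simplex with a z-measure
stands for the dual object. Each space carries a natural diffusion
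\cite{EK}, \cite{BO09}, and for matching parameters the two generators have the
same purely discrete spectrum.

For $U(\infty)$ there are again two spaces. The dual object $\Om$ is the
boundary of the Gelfand--Tsetlin graph, and it carries the zw-measures $M$ of
\cite{O03a}, \cite{BO05}. Borodin and Olshanski \cite{BO12} constructed Feller
processes $X_{z,z',w,w'}$ on $\Om$ that preserve these measures. Olshanski
\cite{O16} wrote their generators as differential operators on the
representation ring $R$.

The role of the set of conjugacy classes is played by the boundary $\Xi$ of
the graph of spectra, with the Hua--Pickrell measures $\Pi$ of \cite{BO01}.
These depend on a complex parameter $s$, and $s=0$ gives the sine process.
Assiotis \cite{A} constructed Feller processes $Y_s$ on $\Xi$ that preserve
them.

Both constructions are indirect, and three questions were left open.
The consistency relation on which \cite{BO12} rests was verified by brute
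force, and no conceptual reason for it was known. The paper \cite{O16} asks
about the nature of the processes $X_{z,z',w,w'}$ and about what can be
computed for them. Finally, \cite{A} expects the two families to be related by
a scaling limit, and describes their exact connection as mysterious.

\subsection{The results}

The connection turns out to be exact, and it involves no scaling.

\begin{theorem}\label{thm1.A}
Let $z,w\in\C\setminus\Z$, $\Re(z+w)>-\frac12$, and $s=z+\bar w$. There is an
explicit unitary operator
$$
\F:L^2(\Xi,\Pi)\to L^2(\Om,M),\qquad \F1=1,
$$
that transforms the semigroup of $Y_s$ into the semigroup of
$X_{z,\bar z,w,\bar w}$.
\end{theorem}

The full statement is Theorem \ref{thm5.A}. It is proved for an arbitrary
Jack parameter $\theta=\beta/2>0$, the case of $U(\infty)$ being $\theta=1$.
For $w=-\bar z$ it says that the zw-measure with parameter $\theta$ is Fourier
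dual to the large-$N$ limit of the circular $\beta$-ensemble.

The mechanism is visible for one particle. Let
$f(u)=(1+u)^z(1+u^{-1})^w$ on the unit circle. To a function $F$ on the circle
assign the function $g=\wh{fF}/\wh f$ on $\Z$, where the hat denotes Fourier
coefficients. Parseval's identity gives
$$
\int|1+u|^2\,|F'(u)|^2\,|f(u)|^2\,\frac{|du|}{2\pi}
=\sum_{n\in\Z}|z-n|^2\,|g(n+1)-g(n)|^2\,|\wh f(n)|^2 .
$$
On the left is the Dirichlet form of a diffusion, and on the right that of a
birth-death process. We show that this identity survives for $N$ interacting
particles, and that the same transform matches the links between consecutive
values of $N$.

The second result diagonalizes the generators.

\begin{theorem}\label{thm1.B}
In the setting of Theorem \ref{thm1.A}, put $\si=\Re(z+w)+\frac12$ and let $A$
be the $L^2$ generator of either process. Let $(I,J)$ range over the pairs of
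finite sets
$$
I\subseteq\{k\in\Z:1\le k<\si\},\qquad J\subset\{0,1,2,\dots\},\qquad
n:=|J|-|I|\ge0 .
$$
Then $-A$ is unitarily equivalent to the direct sum over $(I,J)$ of the
operators of multiplication by
\begin{equation*}
\sum_{j\in J}(\si+j)^2-\sum_{k\in I}(\si-k)^2+r_1^2+\dots+r_n^2
\end{equation*}
in the spaces of antisymmetric functions in $L^2(\R^n,dr)$. For $n=0$ the
space is $\C$.
\end{theorem}

Thus the absolutely continuous spectrum of $-A$ is $[\si^2,\infty)$, and there
is no singular continuous spectrum. If $\si\le1$, the constants are the only
eigenfunctions. If $\si>1$, there are infinitely many eigenvalues, and all but
finitely many are embedded in the continuous spectrum. This is very different
from the symmetric group case.

Along the way we find that the Fourier transform of the jump rates is a
differential operator whose coefficients vanish at $u_j=1$ (Proposition
\ref{prop4.A}). This explains the consistency relation of \cite{BO12}, and it
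yields the main theorem of \cite{O16} in a few lines (Remark \ref{rem4.A}).

\subsection{Scope and related work}

The duality concerns the principal series $z'=\bar z$, $w'=\bar w$. For the
other admissible parameters we reduce the spectral problem to a single Jacobi
matrix (Theorem \ref{thm6.A}), which we do not diagonalize. For $\theta\ne1$
the boundary dynamics are treated as symmetric Markov semigroups in $L^2$, and
their spectrum is not computed. Sample path properties are not discussed.

For $\theta=1$, an isomorphism between the two Hilbert spaces is implicit in
\cite{O03a}: both are models for the $U(\infty)$-invariant vectors of the
generalized regular representation $T_{zw}$. That it relates the two dynamics
appears to be new. For general $\theta$ there is no group behind the
construction, and Theorem \ref{thm3.A} takes its place.

The zw-measures with Jack parameter come from \cite{O03b}, as does the idea of
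continuing identities from integral $z,w$ by Carlson's theorem. Lemma
\ref{lem4.A} uses the standard device of commuting the Pieri rule with the
Sutherland operator, cf.\ \cite{BF}. Section \ref{sect6} uses the classical
commutation method \cite{De}. A different duality for $Y_s$, of Feynman--Kac
type with finite-dimensional diffusions, was recently used by Assiotis and Li
\cite{AL}.

\subsection{Organization of the paper}

Section \ref{sect2} collects definitions and known facts. Section \ref{sect3}
defines the Fourier transform at level $N$ and shows that it matches the links.
Section \ref{sect4} shows that it matches the generators. The main theorem is
proved in Section \ref{sect5}, and the spectrum is found in Section
\ref{sect6}.

\section{Two projective chains}\label{sect2}

\subsection{Jack polynomials}

Fix $\theta>0$. Let $\GT_N$ be the set of signatures
$\la=(\la_1\ge\dots\ge\la_N)\in\Z^N$, let $|\la|=\sum\la_i$, and let
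$\epsi_1,\dots,\epsi_N$ be the standard basis of $\Z^N$. Write
$V(u)=\prod_{j<k}(u_j-u_k)$, and let $m_N$ be the probability measure on the
torus $\T^N$ with density proportional to $|V(u)|^{2\theta}$.

Let $P_\la(u_1,\dots,u_N)$ be the Jack Laurent polynomials with parameter
$\theta$, and put $\Psi_\la=P_\la/P_\la(1^N)$. We use the following standard
facts \cite[Chapter VI]{Ma}, \cite{OO97}.

The $\Psi_\la$ form an orthogonal basis of the symmetric functions in
$L^2(\T^N,m_N)$. With $d_\la=\|\Psi_\la\|^{-2}$ and
$\wh G(\la)=\langle G,\Psi_\la\rangle$ one has
$$
G=\sum_\la d_\la\wh G(\la)\Psi_\la,\qquad \|G\|^2=\sum_\la d_\la|\wh G(\la)|^2 .
$$
Adding $1$ to all coordinates of $\la$ multiplies $\Psi_\la$ by
$u_1\cdots u_N$. Also $\Psi_\la(u^{-1})=\Psi_{\la^*}(u)$, where
$\la^*=(-\la_N,\dots,-\la_1)$.

Put
$$
D_j=u_j\frac{\pd}{\pd u_j},\qquad
\tau_j=\theta\sum_{k\ne j}\frac{u_j+u_k}{u_j-u_k},\qquad
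H=\sum_{j=1}^N(D_j+\tau_j)D_j .
$$
On smooth functions $D_j+\tau_j$ is adjoint to $D_j$ with respect to $m_N$.
The Sutherland operator $H$ is diagonal:
$$
H\Psi_\la=C(\la)\Psi_\la,\qquad
C(\la)=\sum_i\la_i\bigl(\la_i+\theta(N+1-2i)\bigr).
$$

The Pieri rule reads
\begin{equation*}
(u_1^{\pm1}+\dots+u_N^{\pm1})\Psi_\la
=\sum_{i=1}^Np(\la,\la\pm\epsi_i)\Psi_{\la\pm\epsi_i}.
\end{equation*}
Here $p\ge0$, and $p(\la,\mu)=0$ if $\mu$ is not a signature. The two
multiplication operators are mutually adjoint, so
\begin{equation}\label{eq2.A}
d_\la\,p(\la,\mu)=d_\mu\,p(\mu,\la).
\end{equation}
For $\theta=1$ one has $d_\la=(\Dim\la)^2$ and $p(\la,\mu)=\Dim\mu/\Dim\la$.

Finally, we set
$$
c_i(\la)=\la_i-\theta(i-1),\qquad b_i(\la)=\la_i+\theta(N-i),\qquad
\rho=1+\theta(N-1).
$$
Then
\begin{equation}\label{eq2.B}
b_i(\la+\epsi_i)=c_i(\la)+\rho,\qquad C(\la+\epsi_i)-C(\la)=2c_i(\la)+\rho .
\end{equation}

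\subsection{The links and the boundaries}\label{sect2.B}

A \emph{link} is a Markov kernel. It acts on functions from the left and on
measures from the right.

The links $\La^{N+1}_N$ of the \emph{Gelfand--Tsetlin graph} are the stochastic
matrices defined by the branching rule
\begin{equation}\label{eq2.C}
\Psi_\la(u_1,\dots,u_N,1)=\sum_{\mu\in\GT_N}\La^{N+1}_N(\la,\mu)
\Psi_\mu(u_1,\dots,u_N),\qquad\la\in\GT_{N+1}.
\end{equation}
The entry vanishes unless $\la_i\ge\mu_i\ge\la_{i+1}$ for all $i$.

The \emph{graph of spectra} has levels $\W_N=\{x_1\ge\dots\ge x_N\}\subset\R^N$.
Its links are the Dixon--Anderson kernels. For $x\in\W_{N+1}$, the measure
$K^{N+1}_N(x,dy)$ is the law of the point $y\in\W_N$ given by
\begin{equation}\label{eq2.D}
\frac{\prod_{j=1}^N(t-y_j)}{\prod_{j=1}^{N+1}(t-x_j)}
=\sum_{j=1}^{N+1}\frac{\alpha_j}{t-x_j},
\end{equation}
where $(\alpha_j)$ has the Dirichlet distribution with all parameters equal to
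$\theta$. The point $y$ interlaces with $x$.

A sequence of probability measures on the levels of a chain is \emph{coherent}
if each link maps the $(N+1)$th measure to the $N$th. Both chains have a
\emph{boundary} in the following sense. There is a space $\Om$ with links
$\La^\infty_N$ to $\GT_N$ such that $M\mapsto(M\La^\infty_N)_{N\ge1}$ is a
bijection from the probability measures on $\Om$ onto the coherent sequences
\cite{OO98}, \cite{O03a}, \cite{O03b}. Likewise there is a space $\Xi$ with
links $K^\infty_N$ to $\W_N$ \cite{AN}. Both spaces have explicit coordinates,
which we will not need.

\subsection{The measures}

We identify functions on $\W_N$ with symmetric functions on $\R^N$, and these
with symmetric functions on $\T^N$ by the Cayley transform:
$$
u_j=\frac{1-\ii x_j}{1+\ii x_j},\qquad 1+u_j=\frac2{1+\ii x_j},\qquad
(1+x_j^2)\frac{\pd}{\pd x_j}=-2\ii D_j .
$$
Using principal branches, set
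$$
f^{z,w}_N(u)=\prod_{j=1}^N(1+u_j)^z(1+\bar u_j)^w .
$$

For $\Re s>-\frac12$, the \emph{Hua--Pickrell measure} $\Pi_N$ is the
probability measure proportional to $f^{s,\bar s}_Nm_N$. On $\W_N$ its density
is
\begin{equation}\label{eq2.E}
\const\cdot V(x)^{2\theta}\prod_{j=1}^N(1+\ii x_j)^{-s-\rho}(1-\ii x_j)^{-\bar s-\rho}.
\end{equation}
The sequence $(\Pi_N)$ is coherent (Neretin \cite{N}; see also \cite{AN}), so
it defines a measure $\Pi$ on $\Xi$.

Kadell's integral \cite{K} in its form on the torus (see \cite[Chapter 12]{F},
\cite{O03b}) states that, for $\Re(z+w)>-1$,
\begin{equation}\label{eq2.F}
\wh{f^{z,w}_N}(\la)=\prod_{i=1}^N
\frac{\Gamma(z+w+1+\theta(i-1))\,\Gamma(1+\theta(i-1))}
{\Gamma(z+1-c_i(\la))\,\Gamma(w+1+b_i(\la))}.
\end{equation}

\begin{definition}
The \emph{principal case} is the following choice of parameters:
$$
z,w\in\C\setminus(\Z+\theta\Z),\quad \Re(z+w)>-\tfrac12,\quad
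z'=\bar z,\quad w'=\bar w,\quad s=z+\bar w .
$$
\end{definition}

In this case we abbreviate $f=f_N=f^{z,w}_N$. The coefficients \eqref{eq2.F}
do not vanish, and $|f|^2=f^{s,\bar s}_N$. Thus
\begin{equation}\label{eq2.G}
\Pi_N=\frac{|f|^2}{\|f\|^2}\,m_N,\qquad\text{and we define}\qquad
M_N(\la)=\frac{d_\la|\wh f(\la)|^2}{\|f\|^2}.
\end{equation}
The $M_N$ are the \emph{zw-measures}. They are coherent \cite{O03b}, so they
define a measure $M$ on $\Om$.

\subsection{The dynamics at level $N$}

For arbitrary complex $z,z',w,w'$, let $Q_N=[q(\la,\mu)]$ be the matrix on
$\GT_N$ with zero row sums whose only off-diagonal entries are
\begin{equation}\label{eq2.H}
\begin{aligned}
q(\la,\la+\epsi_i)&=p(\la,\la+\epsi_i)\,(z-c_i(\la))(z'-c_i(\la)),\\
q(\la,\la-\epsi_i)&=p(\la,\la-\epsi_i)\,(w+b_i(\la))(w'+b_i(\la)).
\end{aligned}
\end{equation}
For $\theta=1$ these are the jump rates of \cite{BO12}, in the form given in
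\cite[Section 6]{O16}. Formula \eqref{eq2.F} implies
\begin{equation}\label{eq2.I}
(z-c_i(\la))\,\wh f(\la)=(w+b_i(\mu))\,\wh f(\mu),\qquad\mu=\la+\epsi_i .
\end{equation}
By \eqref{eq2.A} and \eqref{eq2.I}, in the principal case $Q_N$ is reversible
with respect to $M_N$.

For $\theta=1$ one may take any \emph{admissible} parameters \cite{BO12}. This
means that $(z+k)(z'+k)>0$ and $(w+k)(w'+k)>0$ for all $k\in\Z$, and
$z+z'+w+w'>-1$. The rates are then nonnegative, and they are reversible with
respect to coherent measures $M_N$, recalled in \eqref{eq6.A}. We refer to
these parameters and to the principal case together as the \emph{positive
case}.

On the continuous side, let $\DD_N$ be the space of symmetric functions in
$C^\infty_c(\R^N)$, and let
\begin{equation*}
\LL_N=\sum_{j=1}^N\Bigl\{(1+x_j^2)\pd_j^2+2\Bigl[\Im s-(\Re s+\rho-1)x_j
+\theta\sum_{k\ne j}\frac{1+x_j^2}{x_j-x_k}\Bigr]\pd_j\Bigr\},
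\end{equation*}
where $\pd_j=\pd/\pd x_j$. This operator preserves $\DD_N$. Integration by
parts against \eqref{eq2.E} gives, for $F\in\DD_N$,
\begin{equation}\label{eq2.J}
-\langle\LL_NF,F\rangle_{\Pi_N}=\int\gamma(F)\,d\Pi_N,\qquad
\gamma(F):=\sum_{j=1}^N(1+x_j^2)|\pd_jF|^2 .
\end{equation}
For $\theta=1$, $\LL_N$ is the generator of the Hua--Pickrell diffusion of
\cite{A}.

\section{The Fourier transform and the links}\label{sect3}

\subsection{Formulation of the result}

\begin{definition}
In the principal case, the \emph{Fourier transform at level $N$} is
\begin{equation}\label{eq3.A}
(\F_NF)(\la)=\frac{\wh{fF}(\la)}{\wh f(\la)},\qquad
F\in L^2(\W_N,\Pi_N),\quad\la\in\GT_N .
\end{equation}
\end{definition}

By \eqref{eq2.G} and Parseval's identity, $\F_N$ is a unitary operator onto
$\ell^2(\GT_N,M_N)$, and $\F_N1=1$. Let $\PP_N$ be the space of functions $G/f$
with $G$ a symmetric Laurent polynomial. Then $\F_N$ maps $\PP_N$ onto the
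space $C_c(\GT_N)$ of finitely supported functions.

\begin{theorem}\label{thm3.A}
In the principal case, $\F_{N+1}K^{N+1}_N=\La^{N+1}_N\F_N$.
\end{theorem}

In this section we drop the indices of the links. By coherence both links are
contractions of the $L^2$ spaces. So it suffices to apply both sides to
$F=\Psi_\mu/f_N$ and evaluate at $\la$. The theorem then becomes the identity
\begin{equation}\label{eq3.B}
\iint\frac{f^{z,w}_{N+1}(u)}{f^{z,w}_N(v)}\,\Psi_\mu(v)\overline{\Psi_\la(u)}\,
m_{N+1}(du)K(u,dv)
=\frac{\La(\la,\mu)}{d_\mu}\,\frac{\wh{f^{z,w}_{N+1}}(\la)}{\wh{f^{z,w}_N}(\mu)}
\end{equation}
for $\la\in\GT_{N+1}$ and $\mu\in\GT_N$. Here $u$ and $v$ are the Cayley images
of $x$ and $y$. We prove \eqref{eq3.B} for large integers $z,w$ and then
continue it analytically.

\subsection{Step 1: integral parameters}

Let $P^*_\ka$ be the shifted Jack polynomials, indexed by partitions $\ka$,
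with $P^*_\varnothing=1$. We need three facts from \cite{OO97}: formula (5.5),
formula (6.3), and the Proposition of Section 6. For a partition $\ka$ with at
most $N$ parts they say that
\begin{gather}
e^{u_1+\dots+u_N}P_\ka(u)=\sum_{\la\supseteq\ka}
\frac{P^*_\ka(\la)}{P^*_\la(\la)}P_\la(u),\label{eq3.C}\\
\La\,\frac{P^*_\ka}{P_\ka(1^N)}=\frac{P^*_\ka}{P_\ka(1^{N+1})},\qquad
K\,\frac{P_\ka}{P_\ka(1^N)}=\frac{P_\ka}{P_\ka(1^{N+1})}.\label{eq3.D}
\end{gather}
In the last relation $P_\ka$ is evaluated at the coordinates of $\W_N$ and
$\W_{N+1}$. The kernel $K$ commutes with increasing affine maps of $\R$. So the
relation persists after such a change of the variables, and hence, being
polynomial, after any complex affine change. We use it in the variables
$$
\xi_j=\frac{1-\ii x_j}2=\frac{u_j}{1+u_j}.
$$

Let $z=a$ be a positive integer and $w=0$, so that $f=\prod(1+u_j)^a$. By
\eqref{eq2.F}, formula \eqref{eq3.A} makes sense for the partitions $\la$
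contained in the rectangle $(a^N)$. For these partitions put
$$
[a]_\la=\prod_{(i,j)\in\la}\bigl(a-j+1+\theta(i-1)\bigr)>0 .
$$

\begin{lemma}\label{lem3.A}
The Fourier transform takes Jack polynomials to shifted Jack polynomials:
$$
\F_N[P_\ka(\xi)](\la)=\frac{P^*_\ka(\la)}{[a]_\ka},\qquad\ka,\la\subseteq(a^N).
$$
\end{lemma}

\begin{proof}
Put $W_0=\sum u_j$ and $W_1=\sum u_jD_j$. Since $\sum\tau_ju_j=(\rho-1)W_0$, we
have $[H,W_0]=\rho W_0+2W_1$. By \eqref{eq2.B} this gives
\begin{equation}\label{eq3.E}
W_1\Psi_\la=\sum_ic_i(\la)\,p(\la,\la+\epsi_i)\Psi_{\la+\epsi_i}.
\end{equation}
So $E:=aW_0-W_1$ acts in the Jack basis as $W_0$ does, except that adding a box
in row $i$ brings the extra factor $a-c_i(\la)$. This is the factor that the
new box contributes to $[a]_{\la+\epsi_i}$.

In one variable $Eu^k=(a-k)u^{k+1}$, so $e^Eu^k=u^k(1+u)^{a-k}$ for
$0\le k\le a$. Hence $e^EP_\ka=f\cdot P_\ka(\xi)$, and \eqref{eq3.C} yields
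$$
f\cdot P_\ka(\xi)=\sum_{\la\subseteq(a^N)}\frac{[a]_\la}{[a]_\ka}\,
\frac{P^*_\ka(\la)}{P^*_\la(\la)}\,P_\la(u).
$$
Divide the coefficient of $P_\la$ by the same coefficient for
$\ka=\varnothing$.
\end{proof}

The factor $[a]_\ka$ does not depend on $N$. So Lemma \ref{lem3.A} and
\eqref{eq3.D} show that
$$
(\F_{N+1}KF)(\la)=(\La\F_NF)(\la),\qquad\la\subseteq(a^{N+1}),
$$
for $F=P_\ka(\xi)$ with $\ka\subseteq(a^N)$. Since $e^E$ is invertible, these
functions span the same space as the functions $\Psi_\mu/f$ with
$\mu\subseteq(a^N)$. This proves \eqref{eq3.B} for $(z,w)=(a,0)$ and for
$\la,\mu$ in the rectangles.

For nonnegative integers $k,l$ we have
$f^{k,l}_N=(u_1\cdots u_N)^{-l}f^{k+l,0}_N$. Adding $l$ to all coordinates of
$\la$ and $\mu$ changes neither $d_\mu$ nor $\La(\la,\mu)$. Therefore, for fixed
$\la$ and $\mu$, identity \eqref{eq3.B} holds for all sufficiently large
integers $z$ and $w$.

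\subsection{Step 2: analytic continuation}

Set
$$
\zeta=\frac{\prod_{j=1}^{N+1}(1+u_j)}{\prod_{j=1}^N(1+v_j)}.
$$
Taking $t=\ii$ in \eqref{eq2.D} gives $\zeta=\sum\alpha_j(1+u_j)$, so
$|\zeta|\le2$. The arguments of the factors of $\zeta$ add up to
$\sum\arctan y_j-\sum\arctan x_j$. By interlacing, this number lies in
$(-\frac\pi2,\frac\pi2)$. So the ratio in the integrand of \eqref{eq3.B} is
$\zeta^z\bar\zeta^{\,w}$ with principal branches, and
\begin{equation}\label{eq3.F}
|\zeta^z\bar\zeta^{\,w}|\le|\zeta|^{\Re(z+w)}e^{\frac\pi2|\Im(z-w)|}.
\end{equation}
For real $s>-\frac12$, coherence of the Hua--Pickrell measures gives
$$
\iint|\zeta|^{2s}\,m_{N+1}(du)K(u,dv)
=\frac{\int f^{s,s}_{N+1}\,dm_{N+1}}{\int f^{s,s}_N\,dm_N}<\infty .
$$
Hence the left-hand side of \eqref{eq3.B} is holomorphic for $\Re(z+w)>-1$.

Let $\Re z,\Re w\ge k_0$ with $k_0$ large, and fix one of the two variables. By
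\eqref{eq3.F}, in the other variable the left-hand side has exponential type,
and its type in the imaginary direction is at most $\pi/2$. By \eqref{eq2.F},
the right-hand side is a ratio of $N+1$ gamma functions of that variable to
$N+1$ others. So it is holomorphic and has polynomial growth.

Carlson's theorem therefore applies. We use it first in $z$, for each large
integer $w$, and then in $w$, for each $z$. This proves \eqref{eq3.B} for
$\Re z,\Re w\ge k_0$. By analytic continuation it holds for all
$z,w\notin\Z+\theta\Z$ with $\Re(z+w)>-1$. Theorem \ref{thm3.A} is proved.

\section{The Fourier transform and the generators}\label{sect4}

\subsection{The jump rates as a differential operator}

Along with $W_0$ and $W_1$, consider
$$
W_2=\sum_ju_jD_j^2+2\theta\sum_{j<k}\frac{u_ju_k}{u_j-u_k}(D_j-D_k).
$$
Let $\check W_r$ be obtained from $W_r$ by the substitution $u\mapsto u^{-1}$.

\begin{lemma}\label{lem4.A}
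For $r=0,1,2$,
\begin{align*}
W_r\Psi_\la&=\sum_ic_i(\la)^r\,p(\la,\la+\epsi_i)\Psi_{\la+\epsi_i},\\
\check W_r\Psi_\la&=\sum_i(-b_i(\la))^r\,p(\la,\la-\epsi_i)\Psi_{\la-\epsi_i}.
\end{align*}
Consequently,
\begin{equation}\label{eq4.A}
\begin{aligned}
\sum_iq(\la,\la+\epsi_i)&=Nzz'-(z+z')|\la|+C(\la),\\
\sum_iq(\la,\la-\epsi_i)&=Nww'+(w+w')|\la|+C(\la).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
For $r=0,1$ the first formula is the Pieri rule and \eqref{eq3.E}. Next,
$[D_j^2,u_jD_j]=u_j(2D_j+1)D_j$, and
\begin{equation}\label{eq4.B}
\tau_ju_j=(\rho-1)u_j+2\theta\sum_{k\ne j}\frac{u_ju_k}{u_j-u_k},\qquad
W_1(\tau_j)=-2\theta\sum_{k\ne j}\frac{u_ju_k}{u_j-u_k}.
\end{equation}
These give $[H,W_1]=\rho W_1+2W_2$, and the case $r=2$ follows from
\eqref{eq2.B}. The second formula is the first one for $\la^*$, because
$c_{N+1-i}(\la^*)=-b_i(\la)$.

To get \eqref{eq4.A}, evaluate at $u=1^N$. The quotient
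$(D_j-D_k)\Psi_\la/(u_j-u_k)$ is a Laurent polynomial. So at this point
$W_2\Psi_\la$ and $\check W_2\Psi_\la$ take the same value as $H\Psi_\la$,
namely $C(\la)$.
\end{proof}

\begin{proposition}\label{prop4.A}
For arbitrary complex parameters, $\sum_\mu q(\la,\mu)\Psi_\mu=\QQ_N\Psi_\la$,
where
\begin{multline*}
\QQ_N=\sum_{j=1}^N\Bigl\{(u_j-1)(z-D_j)(z'-D_j)+(u_j^{-1}-1)(w+D_j)(w'+D_j)\Bigr\}\\
+2\theta\sum_{j<k}\frac{(u_j-1)(u_k-1)}{u_j-u_k}(D_j-D_k).
\end{multline*}
Moreover, $Q_{N+1}\La^{N+1}_N=\La^{N+1}_NQ_N$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem4.A}, the off-diagonal entries contribute
$$
zz'W_0-(z+z')W_1+W_2+ww'\check W_0-(w+w')\check W_1+\check W_2 ,
$$
and the diagonal entry contributes
$$
-N(zz'+ww')+(z+z'-w-w')\sum_jD_j-2H .
$$
The sum is $\QQ_N$. In particular, the two-body terms combine by
$u_ju_k+1-(u_j+u_k)=(u_j-1)(u_k-1)$.

Every term of $\QQ_{N+1}$ that involves $u_{N+1}$ vanishes at $u_{N+1}=1$. So
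restriction to $u_{N+1}=1$ intertwines $\QQ_{N+1}$ with $\QQ_N$. By
\eqref{eq2.C}, this is the last assertion.
\end{proof}

\begin{remark}\label{rem4.A}
Let $\theta=1$. In the notation of \cite{O16}, put
$\Phi(u)=\sum\varphi_nu^n$, so that
$\prod_j\Phi(u_j)=\sum_\la\Dim\la\cdot\si_\la\Psi_\la(u)$. Proposition
\ref{prop4.A} says that the Markov generator, applied to the coefficients of
this series, has the same effect as $\QQ_N$ applied in the variables $u_j$.
The operator $\QQ_N$ consists of one-body and two-body terms that do not depend
on $N$. Hence the generator is a second order differential operator in the
$\varphi_n$, and its symmetric matrix of second order coefficients is given by
$$
\sum_{m,n\in\Z}A_{mn}u^mv^n
=(u-1)(v-1)\,\frac{u\Phi'(u)\Phi(v)-v\Phi(u)\Phi'(v)}{u-v}.
$$
The first order coefficients are those of $\QQ_1\Phi$. Expanding these series
gives the operator $\mathbb D_{z,z',w,w'}$ of \cite{O16}.
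\end{remark}

\subsection{The semigroups on signatures}

\begin{lemma}\label{lem4.B}
In the positive case, $Q_N$ is essentially self-adjoint on
$C_c(\GT_N)\subset\ell^2(M_N)$. Its closure generates a Markov semigroup, and
$$
e^{tQ_{N+1}}\La^{N+1}_N=\La^{N+1}_Ne^{tQ_N}.
$$
\end{lemma}

\begin{proof}
On $C_c(\GT_N)$ the operator is symmetric and nonpositive. So it suffices to
show that a real solution $g\in\ell^2(M_N)$ of $Q_Ng=g$ vanishes. For real
$\chi\in C_c(\GT_N)$, reversibility gives
\begin{align*}
\|\chi g\|^2&=\langle Q_N(\chi g),\chi g\rangle
+\frac12\sum_{\la\ne\mu}M_N(\la)q(\la,\mu)g(\la)g(\mu)(\chi(\la)-\chi(\mu))^2\\
&\le\frac12\|g\|^2\,\sup_\la\sum_{\mu\ne\la}q(\la,\mu)(\chi(\la)-\chi(\mu))^2 .
\end{align*}
Let $n(\la)=1+\sum|\la_i|$ and take $\chi=\max(0,1-L^{-1}\log n)$. Since
$0\le p\le N$, the rates are $O(n(\la)^2)$, and the supremum is $O(L^{-2})$.
Letting $L\to\infty$ gives $g=0$.

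The closure of $Q_N$ is thus the generator of a Dirichlet form. It annihilates
$1$, because the adjoint does. So its semigroup is Markov.

The bounded operator $(\La^{N+1}_N)^*$ maps $C_c(\GT_{N+1})$ into
$C_c(\GT_N)$. By Proposition \ref{prop4.A} it intertwines $Q_{N+1}$ with $Q_N$
on these cores. Hence it intertwines the closures, the resolvents, and the
semigroups. Now take adjoints.
\end{proof}

\subsection{Equality of the Dirichlet forms}

\begin{proposition}\label{prop4.B}
In the principal case, let $F\in\PP_N$ and $g=\F_NF$. Then
$$
\int\gamma(F)\,d\Pi_N=-\langle Q_Ng,g\rangle_{M_N}.
$$
\end{proposition}

\begin{proof}
Write $F=G/f$. We have $(1+x_j^2)|\pd_jF|^2=|(1+u_j)D_jF|^2$ and
$(1+u_j)D_j\log f=zu_j-w$. So $\|f\|^2$ times the left-hand side equals
\begin{equation}\label{eq4.C}
\sum_j\bigl\|(w+D_j)G-u_j(z-D_j)G\bigr\|^2 ,
\end{equation}
with norms taken in $L^2(m_N)$. The right-hand side is the sum of
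$M_N(\la)q(\la,\mu)|g(\mu)-g(\la)|^2$ over the pairs of signatures
$\mu=\la+\epsi_i$. By \eqref{eq2.I}, $\|f\|^2$ times this sum equals
\begin{equation}\label{eq4.D}
\sum_{\mu=\la+\epsi_i}d_\la\,p(\la,\mu)
\bigl|(w+b_i(\mu))\wh G(\mu)-(z-c_i(\la))\wh G(\la)\bigr|^2 .
\end{equation}
We expand the squares in \eqref{eq4.C} and \eqref{eq4.D} and compare terms.

Since $\sum_j\|D_jG\|^2=\langle HG,G\rangle$, we have
$$
\sum_j\|(z-D_j)G\|^2
=\sum_\la d_\la\bigl(N|z|^2-2|\la|\Re z+C(\la)\bigr)|\wh G(\la)|^2 .
$$
By \eqref{eq4.A}, this is the part of \eqref{eq4.D} that contains
$|\wh G(\la)|^2$. In the same way, using also \eqref{eq2.A}, the sum
$\sum_j\|(w+D_j)G\|^2$ is the part that contains $|\wh G(\mu)|^2$.

It remains to compare the cross terms. From \eqref{eq4.B} we get the operator
identities
$$
\sum_j(D_j+\tau_j)u_j=W_1+\rho W_0,\qquad
\sum_j(D_j+\tau_j)u_jD_j=W_2+\rho W_1 .
$$
Integrating by parts and applying Lemma \ref{lem4.A}, we find
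\begin{multline*}
\sum_j\langle u_j(z-D_j)G,(w+D_j)G\rangle
=\bigl\langle\bigl((\bar w+\rho)(zW_0-W_1)+zW_1-W_2\bigr)G,G\bigr\rangle\\
=\sum_{\mu=\la+\epsi_i}d_\la\,p(\la,\mu)(z-c_i(\la))(\bar w+\rho+c_i(\la))\,
\wh G(\la)\overline{\wh G(\mu)} .
\end{multline*}
As $\rho+c_i(\la)=b_i(\mu)$, this is the cross term of \eqref{eq4.D}.
\end{proof}

\begin{theorem}\label{thm4.A}
In the principal case, $\LL_N$ is essentially self-adjoint on
$\DD_N\subset L^2(\Pi_N)$, and $\F_Ne^{t\LL_N}=e^{tQ_N}\F_N$.
\end{theorem}

\begin{proof}
\emph{Step} 1. Let $F=G/f\in\PP_N$. This is a smooth symmetric function on
$\R^N$. We claim that $|f|^2\gamma(F)$ and $f\LL_NF$ are bounded. Indeed,
$$
f\cdot(1+x_j^2)\pd_jF=\bigl(-2\ii D_j+(z+w)x_j+\ii(z-w)\bigr)G .
$$
Hence $f\pd_j^rF=O((1+|x_j|)^{-r})$ for $r=1,2$. This handles $\gamma(F)$ and
the one-body terms of $\LL_N$. The term of the pair $(j,k)$, multiplied by $f$,
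is proportional to
$$
(z+w)G-2\ii\,\frac{(D_j-D_k)G}{x_j-x_k}.
$$
This is bounded, since $(D_j-D_k)G$ is divisible by $u_j-u_k$ and
$|u_j-u_k|\le2|x_j-x_k|$. It follows that $F$, $\gamma(F)^{1/2}$, and $\LL_NF$
belong to $L^2(\Pi_N)$.

\emph{Step} 2. Take a real $\chi\in\DD_N$ equal to $1$ near the origin, and put
$\chi_L(x)=\chi(x/L)$ for $L\ge1$. The operator $\LL_N$ is a sum of homogeneous
operators of degrees $0,-1,-2$, each of which preserves $\DD_N$. So
$\LL_N\chi_L$ is bounded uniformly in $L$, and so is $\gamma(\chi_L)$. Both tend
to $0$ pointwise as $L\to\infty$. In the formula
$$
\LL_N(\chi_LF)=\chi_L\LL_NF+2\sum_j(1+x_j^2)\,\pd_j\chi_L\,\pd_jF+F\LL_N\chi_L
$$
we may therefore pass to the limit in $L^2(\Pi_N)$, by dominated convergence.
Thus $\PP_N$ lies in the domain of the closure $\overline{\LL_N}$, and
\eqref{eq2.J} holds on $\PP_N$.

\emph{Step} 3. Polarize Proposition \ref{prop4.B} and use the density of
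$\PP_N$. This shows that $\F_N\overline{\LL_N}\F_N^{-1}$ agrees with $Q_N$ on
$C_c(\GT_N)$. It is thus a closed symmetric extension of an essentially
self-adjoint operator, and so it equals the closure of $Q_N$.
\end{proof}

Theorems \ref{thm3.A} and \ref{thm4.A} transfer Lemma \ref{lem4.B} to the
continuous side.

\begin{corollary}\label{cor4.A}
For every $\theta>0$ and $\Re s>-\frac12$, one has
$e^{t\LL_{N+1}}K^{N+1}_N=K^{N+1}_Ne^{t\LL_N}$.
\end{corollary}

The semigroups $e^{t\LL_N}$ are Markov, because the closure of \eqref{eq2.J} is
a Dirichlet form and $\F_N1=1$. For $\theta=1$ we see that the consistency
relations of \cite{BO12} and of \cite{A} are Fourier transforms of each other.

\section{The main theorem}\label{sect5}

\subsection{Passage to the boundary in $L^2$}

The next two statements apply to either chain of Subsection \ref{sect2.B}, with
any coherent sequence of measures. We use the notation of the first chain, and
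write $\La^n_N$ for the composition of the links from level $n$ to level $N$.

\begin{lemma}\label{lem5.A}
{\rm(i)} The ranges of the contractions $\La^\infty_N:L^2(M_N)\to L^2(M)$
increase with $N$, and their union is dense.

{\rm(ii)} For $g\in L^2(M_N)$, one has
$\|\La^\infty_Ng\|=\lim_{n\to\infty}\|\La^n_Ng\|$.

{\rm(iii)} $\La^\infty_n(\La^\infty_n)^*\to1$ strongly as $n\to\infty$.
\end{lemma}

\begin{proof}
(i) The ranges increase because $\La^\infty_N=\La^\infty_{N+1}\La^{N+1}_N$. If a
real function $h$ is orthogonal to all of them, then the measures $h_+M$ and
$h_-M$ have the same image on every level. By the definition of the boundary
they coincide, so $h=0$.

(ii) We may assume that $g$ is bounded. For a boundary point $\om$, consider the
Markov sequence $(\eta_n)$ with marginals $\La^\infty_n(\om,\cdot)$ whose
backward transitions are the links. Its tail $\si$-algebra is trivial, since
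otherwise conditioning on a tail event would split an extreme coherent
sequence. So the reverse martingale $(\La^n_Ng)(\eta_n)$ converges almost
surely to its mean $(\La^\infty_Ng)(\om)$. Take the expectation of its squared
modulus and integrate over $\om$ against $M$.

(iii) Let $h=\La^\infty_Ng$ and $n\ge N$. Then
$\|h\|^2=\langle(\La^\infty_n)^*h,\La^n_Ng\rangle$, so (ii) implies
$\|(\La^\infty_n)^*h\|\to\|h\|$. Hence
$$
\|h-\La^\infty_n(\La^\infty_n)^*h\|^2\le\|h\|^2-\|(\La^\infty_n)^*h\|^2\to0 .
$$
Now use (i).
\end{proof}

\begin{corollary}\label{cor5.A}
Let $T_N(t)$ be strongly continuous symmetric Markov semigroups on $L^2(M_N)$,
intertwined by the links. There is a unique semigroup $T(t)$ of bounded
operators on $L^2(M)$ such that $T(t)\La^\infty_N=\La^\infty_NT_N(t)$ for all
$N$. It is strongly continuous, symmetric, and Markov.
\end{corollary}

\begin{proof}
By (ii),
$\|\La^\infty_NT_N(t)g\|=\lim_n\|T_n(t)\La^n_Ng\|\le\|\La^\infty_Ng\|$. With
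(i), this gives existence, uniqueness, and strong continuity. By (iii), $T(t)$
is the strong limit of $\La^\infty_nT_n(t)(\La^\infty_n)^*$, which gives the
remaining properties.
\end{proof}

\subsection{Formulation and proof of the main theorem}

Apply Corollary \ref{cor5.A} to the semigroups $e^{tQ_N}$ and $e^{t\LL_N}$. We
obtain symmetric Markov semigroups $e^{tA}$ on $L^2(\Om,M)$ and $e^{t\LL}$ on
$L^2(\Xi,\Pi)$.

\begin{theorem}[Main Theorem]\label{thm5.A}
Let $\theta>0$ be arbitrary, and assume the principal case. There is a unique
bounded operator $\F:L^2(\Xi,\Pi)\to L^2(\Om,M)$ such that
\begin{equation}\label{eq5.A}
\F K^\infty_N=\La^\infty_N\F_N,\qquad N=1,2,\dots
\end{equation}
It is unitary, $\F1=1$, and
$$
\F\,e^{t\LL}=e^{tA}\,\F,\qquad t\ge0 .
$$
For $\theta=1$, the semigroups $e^{t\LL}$ and $e^{tA}$ are those of the
processes $Y_s$ and $X_{z,\bar z,w,\bar w}$.
\end{theorem}

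\begin{proof}
Let $F\in L^2(\Pi_N)$. By Theorem \ref{thm3.A} and Lemma \ref{lem5.A} (ii),
$$
\|K^\infty_NF\|=\lim_n\|K^n_NF\|=\lim_n\|\F_nK^n_NF\|
=\lim_n\|\La^n_N\F_NF\|=\|\La^\infty_N\F_NF\| .
$$
So \eqref{eq5.A} defines an isometry from the range of $K^\infty_N$ onto the
range of $\La^\infty_N$. By Theorem \ref{thm3.A} these isometries extend one
another, and by Lemma \ref{lem5.A} (i) they determine a unitary operator. It
fixes $1$. By Theorem \ref{thm4.A},
$$
\F e^{t\LL}K^\infty_N=\La^\infty_N\F_Ne^{t\LL_N}
=\La^\infty_Ne^{tQ_N}\F_N=e^{tA}\F K^\infty_N ,
$$
which proves the intertwining relation.

Now let $\theta=1$. The level $N$ semigroups of \cite{BO12} and \cite{A}
preserve $M_N$ and $\Pi_N$, so they act in the $L^2$ spaces as contraction
semigroups. Their generators extend $Q_N$ on $C_c(\GT_N)$ and, by It\^o's
formula, $\LL_N$ on $\DD_N$. By essential self-adjointness these semigroups are
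$e^{tQ_N}$ and $e^{t\LL_N}$. The boundary semigroups of \cite{BO12} and
\cite{A} preserve $M$ and $\Pi$, and by definition they satisfy the relation of
Corollary \ref{cor5.A}. So they coincide with $e^{tA}$ and $e^{t\LL}$.
\end{proof}

This proves Theorem \ref{thm1.A}. The identification of $e^{tA}$ with the
semigroup of $X_{z,z',w,w'}$ holds, by the same argument, for all admissible
parameters.

\begin{corollary}
For every $\theta>0$, in the principal case, the generator $A$ depends on
$(z,w)$ only through $z+\bar w$, up to unitary equivalence.
\end{corollary}

\begin{remark}
Relation \eqref{eq5.A} amounts to the formula
$$
\F^{-1}\bigl[\La^\infty_N(\,\cdot\,,\la)\bigr]
=d_\la\,\wh{f_N}(\la)\;K^\infty_N(\Psi_\la/f_N),\qquad\la\in\GT_N .
$$
For $\theta=1$ the functions in square brackets are the functions
$\Dim\la\cdot\wh\si_\la$ of \cite{O16}, which span a core of the Feller
generator.
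\end{remark}

\section{The spectral decomposition}\label{sect6}

\subsection{Formulation of the result}

In this section $\theta=1$, the parameters are admissible, and
$$
\si=\tfrac12(z+z'+w+w'+1)>0 .
$$
Let $\pp$ be the orthogonal complement of the constants in $\ell^2(\Z,M_1)$, and
let $B$ be the restriction of $-Q_1-\si^2$ to $\pp$. For a self-adjoint operator
$T$, let $T^{[n]}$ denote the operator in the $n$th exterior power obtained by
applying $T$ to each factor and summing.

\begin{theorem}\label{thm6.A}
There is a unitary operator from $L^2(\Om,M)$ onto
$$
\mathfrak F=\bigoplus_J{\textstyle\bigwedge}^{|J|}\pp,\qquad
J\subset\{0,1,2,\dots\}\ \text{finite},
$$
under which $-A$ acts in the summand with index $J$ as
\begin{equation}\label{eq6.0}
\sum_{j\in J}(\si+j)^2+B^{[|J|]} .
\end{equation}
\end{theorem}

The links are not isometric, so $L^2(\Om,M)$ is not simply an inductive limit
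of the spaces $\ell^2(M_N)$. We compute the polar decomposition of the links and
show that the product of their positive parts converges to an injective
operator.

\subsection{Step 1: one particle}

For $l\in\Z$ put
\begin{gather*}
a_N(l)=(z+N-1-l)(z'+N-1-l),\qquad b(l)=(w+l)(w'+l),\\
\varpi_N(l)=\frac1{\Gamma(z+N-l)\Gamma(z'+N-l)\Gamma(w+1+l)\Gamma(w'+1+l)} .
\end{gather*}
In the coordinates $l_i=\la_i+N-i$ the zw-measure is \cite{BO12}
\begin{equation}\label{eq6.A}
M_N(\la)=\const\cdot V(l)^2\prod_{i=1}^N\varpi_N(l_i).
\end{equation}
Let $\hh_N=\ell^2(\Z,\varpi_N)$ and
$$
(\Delta_Nh)(l)=a_N(l)\bigl(h(l+1)-h(l)\bigr)+b(l)\bigl(h(l-1)-h(l)\bigr).
$$
This is the operator $Q_1$ for the admissible parameters
$(z+N-1,z'+N-1,w,w')$. So it is essentially self-adjoint on $C_c(\Z)$, and we
pass to its closure. Set $B_N=-\Delta_N-(\si+N-1)^2$.

Let $\nabla:\hh_{N+1}\to\hh_N$ be the closure of the operator
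$(\nabla h)(l)=h(l+1)-h(l)$ defined on $C_c(\Z)$. We have
$$
\varpi_N(l)=a_{N+1}(l)\varpi_{N+1}(l),\qquad
\varpi_N(l-1)=b(l)\varpi_{N+1}(l),
$$
and therefore $(\nabla^*h)(l)=b(l)h(l-1)-a_{N+1}(l)h(l)$. Next,
$a_{N+1}(l+1)=a_N(l)$ and
$$
b(l+1)-b(l)+a_{N+1}(l)-a_N(l)=2\si+2N-1 .
$$
It follows that
\begin{equation}\label{eq6.B}
\nabla^*\nabla=B_{N+1}+(\si+N)^2,\qquad\nabla\nabla^*=B_N+(\si+N)^2 .
\end{equation}
These identities are first obtained on $C_c(\Z)$. They hold for the
self-adjoint operators because $C_c(\Z)$ is a core for the right-hand sides.

By \eqref{eq6.B}, $\nabla\nabla^*\ge2\si+2N-1>0$, and the kernel of $\nabla$
consists of the constants. So $U_N=\nabla^*(\nabla\nabla^*)^{-1/2}$ is an
isometry of $\hh_N$ onto the orthogonal complement of the constants in
$\hh_{N+1}$, and $B_{N+1}U_N=U_NB_N$.

We use $U_N$ to regard $\hh_N$ as a subspace of $\hh_{N+1}$. Let $e_N$ be the
positive constant of norm $1$ in $\hh_{N+1}$. Then
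\begin{equation}\label{eq6.C}
\hh_N=\pp\oplus\C e_0\oplus\dots\oplus\C e_{N-1},\qquad
B_N|_\pp=B,\qquad B_Ne_j=-(\si+j)^2e_j .
\end{equation}
Under this identification, the right inverse $\nabla^*(\nabla\nabla^*)^{-1}$ of
$\nabla$ becomes
$$
S_N=\bigl(B_N+(\si+N)^2\bigr)^{-1/2}.
$$

\subsection{Step 2: the links}

By \eqref{eq6.A}, multiplication by a positive multiple of $V(l)$ identifies
$\ell^2(M_N)$ with $\bigwedge^N\hh_N$. The link is
$\La^{N+1}_N(l,k)=N!\,V(k)/V(l)$ if $l_{i+1}\le k_i<l_i$ for all $i$, and $0$
otherwise. Let $h_1,\dots,h_N\in\hh_N$ and $H_j=S_Nh_j$, so that
$\nabla H_j=h_j$. Summing over the allowed $k$ gives
$$
\sum_k\det[h_j(k_i)]_{i,j=1}^N=\det[H_j(l_i)-H_j(l_{i+1})]_{i,j=1}^N
=\det[H_j(l_i)]_{i,j=1}^{N+1},
$$
where $H_{N+1}:=1$. Hence, with a constant $C_N>0$,
\begin{equation}\label{eq6.D}
\La^{N+1}_N(h_1\wedge\dots\wedge h_N)
=C_N\,S_Nh_1\wedge\dots\wedge S_Nh_N\wedge e_N .
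\end{equation}
The links preserve the unit vector $1$. By induction on $N$, this vector is
$e_0\wedge\dots\wedge e_{N-1}$, and
$$
C_N=\prod_{j=0}^{N-1}\bigl((\si+N)^2-(\si+j)^2\bigr)^{1/2}.
$$

By \eqref{eq2.H}, the matrices $Q_N$ and $V^{-1}\circ\Delta_N^{[N]}\circ V$ have
the same off-diagonal entries. The operator $\Delta_N$ does not raise the degree
of polynomials, so $V$ is an eigenfunction of $\Delta_N^{[N]}$. The two matrices
therefore differ by a scalar. The scalar is fixed by $Q_N1=0$, and we obtain
\begin{equation}\label{eq6.E}
-Q_N=B_N^{[N]}+\sum_{j=0}^{N-1}(\si+j)^2 .
\end{equation}
By Lemma \ref{lem4.B} this is an equality of self-adjoint operators.

\subsection{Step 3: the limit}

Let $\mathfrak F_N\subset\mathfrak F$ be the sum of the summands with
$J\subseteq\{0,\dots,N-1\}$. By \eqref{eq6.C} we may identify $\mathfrak F_N$
with $\bigwedge^N\hh_N$. Namely, a vector $\eta$ in the summand $J$ goes to the
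exterior product of $\eta$ with the vectors $e_j$, $j<N$, $j\notin J$, taken in
increasing order. Thus $J$ is the set of holes.

By \eqref{eq6.E}, $-Q_N$ acts on $\mathfrak F_N$ by \eqref{eq6.0}. By
\eqref{eq6.D}, the link $\La^{N+1}_N$ becomes an operator $R_N$ in
$\mathfrak F_N$, followed by the inclusion into $\mathfrak F_{N+1}$. In the
summand $J$ it is
$$
R_N=\prod_{j\in J}\Bigl(1-\frac{(\si+j)^2}{(\si+N)^2}\Bigr)^{1/2}\cdot
{\textstyle\bigwedge}^{|J|}\Bigl(1+\frac B{(\si+N)^2}\Bigr)^{-1/2}.
$$

For $j<N$, the product $\prod_{n\ge N}(1-(\si+j)^2/(\si+n)^2)$ converges to a
positive number. The spectrum of $B$ lies in $[-\si^2,\infty)$. On this
half-line the product $\prod_{n\ge N}(1+x/(\si+n)^2)^{-1/2}$ converges
boundedly to a strictly positive function of $x$. By the spectral theorem, the
products $R_n\cdots R_{N+1}R_N$ converge strongly on $\mathfrak F_N$ to an
injective bounded self-adjoint operator $R^{(N)}$. Its range is dense in
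$\mathfrak F_N$, and it commutes with $e^{tQ_N}$.

Lemma \ref{lem5.A} (ii) gives $\|\La^\infty_Ng\|=\|R^{(N)}g\|$. Since
$R^{(N+1)}R_N=R^{(N)}$, the maps $\La^\infty_Ng\mapsto R^{(N)}g$ are consistent.
They define an isometry between dense subspaces of $L^2(\Om,M)$ and
$\mathfrak F$, which carries $e^{tA}$ to $e^{tQ_N}$ on each $\mathfrak F_N$.
Theorem \ref{thm6.A} is proved.

\subsection{Proof of Theorem \ref{thm1.B}}

Assume the principal case, so that $\si=\Re s+\frac12$. By Theorems
\ref{thm5.A} and \ref{thm6.A}, it remains to diagonalize $B$. We do this on the
continuous side.

\begin{lemma}\label{lem6.A}
The operator $B$ is unitarily equivalent to the direct sum of multiplication by
$r^2$ in $L^2(\R,dr)$ and of the simple eigenvalues $-(\si-k)^2$, where $k$ is
an integer and $1\le k<\si$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm4.A} we may replace $Q_1$ by
$$
\LL_1=(1+x^2)\frac{d^2}{dx^2}+2(\Im s-x\Re s)\frac d{dx}.
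$$
The substitution $x=\sinh y$ turns this into $d^2/dy^2-2h\,d/dy$, where
$h=\si\tanh y-\Im s/\cosh y$. So $-\LL_1-\si^2$ is unitarily equivalent to the
Schr\"odinger operator on the line with the exponentially decaying potential
$h^2-h'-\si^2$ (the hyperbolic Scarf potential).

For such a potential the spectrum in $[0,\infty)$ is purely absolutely
continuous of multiplicity two. The rest of the spectrum consists of finitely
many simple eigenvalues $-\nu^2$ with $\nu>0$, and their eigenfunctions decay
like $e^{-\nu|y|}$ \cite{DT}. The corresponding eigenfunction $F$ of $\LL_1$ is
of order $|x|^{\si-\nu}$ at both ends.

The equation for $F$ is Fuchsian, with singular points $\ii,-\ii,\infty$. The
exponents are $\{0,s+1\}$ at $\ii$ and $\{0,\bar s+1\}$ at $-\ii$. At infinity
the solutions behave like $x^{\si\pm\nu}$. So on each of the half-lines $x>1$
and $x<-1$, the function $F$ is a multiple of the same Frobenius solution
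$x^{\si-\nu}(1+O(1/x))$.

Continue $F$ along a loop formed by a long real segment and the upper or the
lower semicircle. In either case $F$ is multiplied by a constant. Hence
$$
F(x)=(1+\ii x)^{\alpha}(1-\ii x)^{\alpha'}F_0(x),\qquad
\alpha\in\{0,s+1\},\quad\alpha'\in\{0,\bar s+1\},
$$
where $F_0$ is a polynomial and $\alpha+\alpha'+\deg F_0=\si-\nu$. Since
$\Re(s+1)>\si$, we must have $\alpha=\alpha'=0$. Thus $\nu=\si-k$ with an
integer $0\le k<\si$.

Conversely, the polynomials of degree $k<\si$ lie in $L^2(\Pi_1)$. The operator
$-\LL_1-\si^2$ is triangular on them, with distinct diagonal entries
$-(\si-k)^2$. By essential self-adjointness, the polynomial eigenfunctions lie
in its domain. Passing to $\pp$ removes the value $k=0$.
\end{proof}

Now decompose $\bigwedge^{|J|}\pp$ according to the set $I$ of occupied
eigenvectors of $B$. The remaining $n=|J|-|I|$ factors form the space of
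antisymmetric functions in $L^2(\R^n)$, and \eqref{eq6.0} becomes the operator
of Theorem \ref{thm1.B}. This completes the proof.

\begin{thebibliography}{OO98}

\bibitem[A]{A} T. Assiotis, \emph{Hua--Pickrell diffusions and Feller processes
on the boundary of the graph of spectra}, Ann. Inst. H. Poincar\'e Probab.
Statist. \textbf{56} (2020); arXiv:1703.01813.

\bibitem[AL]{AL} T. Assiotis and F. Li, \emph{On some stochastic evolutions on
Laguerre--P\'olya functions}, arXiv:2611.08073.

\bibitem[AN]{AN} T. Assiotis and J. Najnudel, \emph{The boundary of the orbital
beta process}, Moscow Math. J. \textbf{21} (2021); arXiv:1905.08684.

\bibitem[BF]{BF} T. H. Baker and P. J. Forrester, \emph{The Calogero--Sutherland
model and generalized classical polynomials}, Comm. Math. Phys. \textbf{188}
(1997).

\bibitem[BO01]{BO01} A. Borodin and G. Olshanski, \emph{Infinite random matrices
and ergodic measures}, Comm. Math. Phys. \textbf{223} (2001).

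\bibitem[BO05]{BO05} A. Borodin and G. Olshanski, \emph{Harmonic analysis on the
infinite-dimensional unitary group and determinantal point processes}, Ann. of
Math. \textbf{161} (2005).

\bibitem[BO09]{BO09} A. Borodin and G. Olshanski, \emph{Infinite-dimensional
diffusions as limits of random walks on partitions}, Probab. Theory Related
Fields \textbf{144} (2009).

\bibitem[BO12]{BO12} A. Borodin and G. Olshanski, \emph{Markov processes on the
path space of the Gelfand--Tsetlin graph and on its boundary}, J. Funct. Anal.
\textbf{263} (2012); arXiv:1009.2029.

\bibitem[De]{De} P. Deift, \emph{Applications of a commutation formula}, Duke
Math. J. \textbf{45} (1978).

\bibitem[DT]{DT} P. Deift and E. Trubowitz, \emph{Inverse scattering on the
line}, Comm. Pure Appl. Math. \textbf{32} (1979).

\bibitem[EK]{EK} S. N. Ethier and T. G. Kurtz, \emph{The
infinitely-many-neutral-alleles diffusion model}, Adv. Appl. Probab.
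\textbf{13} (1981).

\bibitem[F]{F} P. J. Forrester, \emph{Log-gases and random matrices}, Princeton
University Press, 2010.

\bibitem[K]{K} K. W. J. Kadell, \emph{The Selberg--Jack symmetric functions},
Adv. Math. \textbf{130} (1997).

\bibitem[KOV]{KOV} S. Kerov, G. Olshanski, and A. Vershik, \emph{Harmonic
analysis on the infinite symmetric group}, Invent. Math. \textbf{158} (2004).

\bibitem[Ma]{Ma} I. G. Macdonald, \emph{Symmetric functions and Hall
polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[N]{N} Yu. A. Neretin, \emph{Rayleigh triangles and non-matrix
interpolation of matrix beta integrals}, Sb. Math. \textbf{194} (2003).

\bibitem[OO97]{OO97} A. Okounkov and G. Olshanski, \emph{Shifted Jack
polynomials, binomial formula, and applications}, Math. Res. Lett. \textbf{4}
(1997); arXiv:q-alg/9608020.

\bibitem[OO98]{OO98} A. Okounkov and G. Olshanski, \emph{Asymptotics of Jack
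polynomials as the number of variables goes to infinity}, Int. Math. Res.
Notices (1998), no.~13.

\bibitem[O03a]{O03a} G. Olshanski, \emph{The problem of harmonic analysis on the
infinite-dimensional unitary group}, J. Funct. Anal. \textbf{205} (2003).

\bibitem[O03b]{O03b} G. Olshanski, \emph{Probability measures on dual objects to
compact symmetric spaces and hypergeometric identities}, Funct. Anal. Appl.
\textbf{37} (2003), 281--301.

\bibitem[O16]{O16} G. Olshanski, \emph{The representation ring of the unitary
groups and Markov processes of algebraic origin}, Adv. Math. \textbf{300}
(2016); arXiv:1504.01646.

\end{thebibliography}

\end{document}
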